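\documentclass[a4paper,12pt]{article}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{xspace}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\intg}{\mathbb{Z}}
\newcommand{\rel}{\mathbb{R}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\fld}{\mathbb{F}}
\newcommand{\pam}{{\sc pam}\xspace}
\newcommand{\hh}{\hat h}
\newcommand{\nrm}[1]{\lVert #1\rVert}

\title{Reachability in Injective Piecewise Affine Maps\\ with Any Number of Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reachability for injective one-dimensional piecewise affine maps is known to be decidable when there are two intervals. We allow any number of intervals, and assume only that the map is not resonant: no non-integer $\lambda>1$ occurs, together with $1/\lambda$, as the absolute value of a product of slopes. For every such map we prove that reachability is decidable in polynomial time. Indeed, the number of steps needed to go from one rational to another is at most linear in their bit lengths.

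The constant in this bound comes from the Subspace Theorem and is not effective. We also give procedures that take the map as part of the input, for all non-resonant circle maps and for a set of slopes of density one. Lastly, we observe that the linear bound fails for a known resonant map with three intervals.
\end{abstract}

\section{Introduction}

Let $U=[0,1)$. A \textbf{piecewise affine map} (\pam) with $\ell$ intervals is a map $f\colon U\to U$ given by endpoints $0=e_0<e_1<\dots<e_\ell=1$ and the rule
\[
  f(x)=f_k(x):=a_kx+b_k\qquad\text{for }x\in I_k:=[e_{k-1},e_k).
\]
All of $a_k,b_k,e_k$ are rational, and the $a_k$ are called the \textbf{slopes}. For instance,
\begin{equation}\label{eq:example}
  f(x)=
  \begin{cases}
    \frac23x+\frac34 & \text{ if }0\le x<\frac3{20},\\[2pt]
    \frac35x+\frac{19}{25} & \text{ if }\frac3{20}\le x<\frac25,\\[2pt]
    \frac54x-\frac12 & \text{ if }\frac25\le x<1
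  \end{cases}
\end{equation}
is a bijective \pam with three intervals. The \textbf{reachability problem} asks, for rationals $x_0,t\in U$, whether $f^n(x_0)=t$ for some $n\in\nat$.

The problem was raised by Koiran, Cosnard, and Garzon~\cite{KCG94}, who showed that its analogue in the plane is undecidable. It is the halting problem for a loop with one rational variable, affine updates, and threshold tests. It has also become a benchmark for other questions, on low-dimensional hybrid systems~\cite{AMPS12} and on discounted sums~\cite{BHO15} among others. Injective maps deserve particular attention, since they are the reversible loops of this kind, and they include piecewise linear circle homeomorphisms and affine interval exchanges.

Two earlier results are closest to ours. Bournez, Kurganskyy, and Potapov~\cite{KP16,BKP18} decide reachability, for any number of intervals, when no prime divides both the numerator of a slope and the denominator of a slope. In that case a $p$-adic absolute value that has started to grow can never come down again. Ghahremani, Kelmendi, and Ouaknine~\cite{GKO23} decide reachability for all injective maps with two intervals. Their proof rests on explicit descriptions of the dynamics, due to Boshernitzan~\cite{Bos93} and to Laurent and Nogueira~\cite{LN21}, and they point to bijections with more intervals as a case where the orbits look quite different. Neither result applies to~\eqref{eq:example}.

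\subsection{Contributions}

We call a \pam \textbf{resonant} if there is a non-integer $\lambda>1$ such that both $\lambda$ and $1/\lambda$ are products of the numbers $|a_1|,\dots,|a_\ell|$, with repetitions allowed. Resonance requires a multiplicative relation among the slopes. A map is non-resonant if its slopes are multiplicatively independent, as in~\eqref{eq:example}, or more generally if no non-empty product of them is $\pm1$. It is also non-resonant if all slopes are, up to sign, powers of one integer. Our main result is:

\begin{theorem}\label{th:main}
For every injective non-resonant \pam, with any number of intervals, the reachability problem is decidable in polynomial time.
\end{theorem}

Here the map is fixed, and the input is the pair $x_0,t$ written in binary. In particular, no such map can serve as a universal computer with rational inputs and targets. The theorem follows from a bound on the time that an orbit needs to reach its target. Recall that the \textbf{height} of a reduced fraction is $h(P/Q)=\log\max(|P|,|Q|)$.

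\begin{theorem}\label{th:height}
For every injective non-resonant \pam $f$ there is a constant $C$ such that, whenever $x\in U$ is rational and $x,f(x),\dots,f^n(x)$ are distinct,
\[
  n\le C\bigl(1+h(x)+h(f^n(x))\bigr).
\]
\end{theorem}

One step changes the height by a bounded amount, so along every infinite rational orbit $h(f^n(x))$ has exact order $n$. Growth of heights has been studied for piecewise affine maps of the plane by Roberts and Vivaldi~\cite{RV14}.

The proof uses no classification of the dynamics. An orbit from $x_0$ to $t$ gives a vanishing sum with about $n$ terms. A change of variables shortens it to a bounded number of terms, each a product of slopes times one of a few coefficients. We then show that cancellation in such a sum can only take place between nearby terms. It follows that all points between $x_0$ and $t$ have small height, which is incompatible with the repetitions in the sequence of visited intervals.

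The statement about cancellation is derived from the Subspace Theorem. That theorem has often been applied to words with many repetitions in order to prove transcendence~\cite{AB07,KLOSW24,SS26}. Our difficulty is that the coefficients are large, so we cannot afford to pay for their height once per term. We pay once per \emph{distinct} coefficient, by multiplying the sum by a large box of monomials. This device comes from the work on greatest common divisors of Bugeaud, Corvaja, and Zannier~\cite{BCZ03,CZ05} and of Levin~\cite{Lev19}.

Our proof does not compute $C$ from $f$. Theorem~\ref{th:main} therefore gives an algorithm for each map, and not a single algorithm for all of them. In Section~\ref{sec:related} we obtain a single algorithm for two large families. Call $f$ a \textbf{circle map} if its slopes are positive and the images $f(I_1),\dots,f(I_\ell)$ are disjoint and lie in the same cyclic order as $I_1,\dots,I_\ell$.

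\begin{theorem}\label{th:uniform}
There is a procedure that, given an injective \pam $f$ and rationals $x_0,t\in U$, decides reachability in each of the following cases:
\begin{enumerate}[(a)]
\item every slope other than $\pm1$ has a prime in its denominator that divides the numerator of no slope;
\item $f$ is a circle map, and it is non-resonant or has two intervals.
\end{enumerate}
\end{theorem}

For each $\ell$, condition (a) holds for a set of slopes of density one. By contrast, the condition of~\cite{KP16,BKP18} fails as soon as one slope has an even numerator and another has an even denominator. Case (b) contains both families to which~\cite{GKO23} reduces the injective problem with two intervals, namely bijections and maps with gaps.

In Section~\ref{sec:resonant} we use a map of Belk, Hyde, and Moore~\cite{BHM22} to show that the hypothesis on the slopes cannot be dropped from Theorem~\ref{th:height}.

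\section{Reachability for Non-Resonant Maps}\label{sec:main}

This section proves Theorems~\ref{th:main} and~\ref{th:height}. Fix an injective \pam $f$. Its slopes are non-zero, and $f^{-1}$ is a partial map that is affine on each $f(I_k)$. Constants implied by $O(\cdot)$ depend only on $f$ and, when it is present, on the parameter $\kappa$ introduced below.

A \textbf{place} $v$ of $\rat$ is a prime or $\infty$, and $|\cdot|_v$ is the usual $p$-adic or real absolute value. For $x\ne0$ we have
\[
  \sum_v\log|x|_v=0,\qquad h(x)=h(1/x)=\sum_v\max(0,\log|x|_v),\qquad \bigl|\log|x|_v\bigr|\le h(x).
\]
Moreover $h(xy)\le h(x)+h(y)$ and $h(x+y)\le h(x)+h(y)+\log2$. Applying $f_k$ or $f_k^{-1}$ changes the height by $O(1)$. Let $S$ consist of $\infty$ and the primes that divide the numerator or denominator of a slope.

A \textbf{segment} of length $n$ is a sequence of rationals $x_0,\dots,x_n$ with $x_{i+1}=f(x_i)$. It is \textbf{simple} if its points are distinct. Its \textbf{itinerary} is the word $w=w_0\cdots w_{n-1}$ defined by $x_i\in I_{w_i}$. For a word $u$, write $f_u(x)=a_ux+b_u$ for the composition of the maps $f_k$ along $u$, the first letter being applied first. Put $A(i,j):=a_{w_i}\cdots a_{w_{j-1}}$, so that
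\begin{equation}\label{eq:unfold}
  x_j=A(i,j)\,x_i+\sum_{i\le\tau<j}A(\tau+1,j)\,b_{w_\tau}.
\end{equation}
For $\kappa>0$, we say that the segment is \textbf{$\kappa$-drifting} if
\[
  h(A(i,j))\ge\kappa(j-i)-1\qquad\text{for all }0\le i\le j\le n.
\]

We begin with two easy lemmas. The first is standard.

\begin{lemma}\label{lem:complexity}
For every $m\ge1$, at most $2\ell m$ words of length $m$ are itineraries.
\end{lemma}
\begin{proof}
Let $Z$ be the set of $x\in U$ such that $f^i(x)\in\{e_1,\dots,e_{\ell-1}\}$ for some $0\le i<m$. By injectivity, $|Z|\le(\ell-1)m$. Let $J$ be a component of $U\setminus Z$. By induction on $i<m$, the set $f^i(J)$ is an interval that lies in a single $I_k$. So the itinerary of length $m$ is constant on $J$, and there are at most $2|Z|+1\le2\ell m$ itineraries in all.
\end{proof}

\begin{lemma}\label{lem:repeat}
For all $\kappa>0$ and $L\ge1$ there is an integer $N\ge1$ such that, for every integer $m\ge1$, each simple $\kappa$-drifting segment of length $Nm$ contains a point of height greater than $Lm$.
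\end{lemma}
\begin{proof}
Choose an integer $M$ with $\kappa M>4L+3$, and put $N=(2\ell+1)M$. By Lemma~\ref{lem:complexity}, the itinerary has the same factor of length $Mm$ at two positions $0\le i<j\le2\ell Mm$. Hence
\[
  A(i,i+Mm)=\frac{x_{i+Mm}-x_{j+Mm}}{x_i-x_j}.
\]
The left side has height at least $\kappa Mm-1$. If all points had height at most $Lm$, the right side would have height at most $4Lm+2\log2$, which is smaller.
\end{proof}

Most of our work goes into the following proposition, which makes no assumption about resonance.

\begin{proposition}\label{prop:drift}
For every $\kappa>0$, each simple $\kappa$-drifting segment $x_0,\dots,x_n$ satisfies $n=O(1+h(x_0)+h(x_n))$.
\end{proposition}

We first explain why it implies the two theorems, and prove it in the three subsections that follow.

\subsection{Neutral Slopes}\label{subsec:neutral}

In this subsection $f$ is non-resonant. Let $G$ be the set of rationals $\lambda>0$ such that both $\lambda$ and $1/\lambda$ are products, possibly empty, of the $|a_k|$. This is a multiplicative group, and all its elements greater than $1$ are integers. It is therefore discrete in $\rel_{>0}$, so it consists of powers of a single integer $g\ge2$. (If $G$ is trivial, take $g=2$.) Call the letter $k$ \textbf{neutral} if $|a_k|\in G$.

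\begin{lemma}\label{lem:nonneutral}
There is $\kappa_0\in(0,1]$ such that $h(a_u)\ge\kappa_0 j$ for every word $u$ that contains $j$ non-neutral letters.
\end{lemma}
\begin{proof}
We may assume that some letter is non-neutral. Let $\mathbf v(a)$ be the integer vector of $p$-adic valuations of $a$ at the primes $p\in S$, and let $V$ be the real span of $\mathbf v(G)$. Consider the convex hull of the vectors $\mathbf v(a_k)$ with $k$ non-neutral.

Suppose that it meets $V$. As all the data are rational, some rational convex combination of these vectors lies in the rational span of $\mathbf v(G)$. Clearing denominators gives a non-empty product of non-neutral $|a_k|$ that belongs to $G$. But the inverse of each factor is then a product of the numbers $|a_1|,\dots,|a_\ell|$, so each factor is neutral, a contradiction.

The hull is thus at some distance $\eta>0$ from $V$ in the $1$-norm, and $\nrm{\mathbf v(a_u)}_1\ge\eta j$. Finally, $h(a)\ge\frac{\log2}{2}\nrm{\mathbf v(a)}_1$.
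\end{proof}

Next we control long runs of neutral letters. The argument is a version of the familiar fact that maps whose slopes are powers of an integer have only periodic recurrence; compare~\cite{GS87,Cal07}.

Let $D$ be a common denominator of the numbers $b_k$ and $b_k/a_k$ and of the endpoints of all $I_k$ and $f(I_k)$. The \textbf{cells} are the $D$ open intervals $(j/D,(j+1)/D)$ in $U$. A cell $J$ is a \textbf{sink} if some iterate $f^q$ is affine on $J$, has slope of absolute value less than $1$ there, and maps $J$ into $J$. It is a \textbf{source} if some $f^{-q}$ is defined on $J$ and has the same three properties.

\begin{lemma}\label{lem:runs}
There is an integer $C_0\ge1$ such that every simple segment of length $C_0$ whose letters are all neutral meets a sink or a source.
\end{lemma}
\begin{proof}
Take a simple segment with neutral letters that meets no sink and no source. We bound its length. At most $D$ of its points lie in $D^{-1}\intg$, so after cutting it into at most $D+1$ pieces we may assume that all its points lie in cells. Write $|A(0,i)|=g^{s_i}$. Let $\sigma\ge1$ be an integer that bounds the exponents of the neutral slopes in absolute value, and put $W=\sigma D$.

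Suppose that $s_i-s_j\ge W$ for some $i<j$. Call $\tau\in[i,j]$ a \emph{record} if $s_\tau>s_{\tau'}$ for all $\tau'\in(\tau,j]$. The first record has $s_\tau\ge s_i$, the last one is $j$, and $s$ drops by at most $\sigma$ from one record to the next. So there are at least $D+1$ records, and two of them, $\tau<\tau'$, have $x_\tau$ and $x_{\tau'}$ in the same cell $J$.

Say that an interval has \emph{depth} $d\ge0$ if it lies between two consecutive multiples of $1/(Dg^d)$ and has them as endpoints. An open interval of this kind in $U$ is contained in a cell. A map $f_k$ of slope $\pm g^s$ sends an interval of depth $d$ to one of depth $d-s$, provided that $d-s\ge0$. By induction on $\mu\in[\tau,\tau']$, the map $f^{\mu-\tau}$ sends $J$ affinely onto an interval of depth $s_\tau-s_\mu$ that contains $x_\mu$. Taking $\mu=\tau'$ shows that $J$ is a sink, which we have excluded.

If $s_j-s_i\ge W$ for some $i<j$, the same argument applied to $f^{-1}$ and the reversed segment produces a source. Hence $|s_i-s_j|<W$ for all $i,j$. By~\eqref{eq:unfold}, every point of the segment lies in
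\[
  \{\pm g^sx_0 : |s|<W\}+\frac1{Dg^W}\intg,
\]
and this set has at most $4WDg^W$ elements in $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:height}, assuming Proposition~\ref{prop:drift}]
Let $x_0,\dots,x_n$ be a simple segment, and put $\Lambda=1+h(x_0)+h(x_n)$. For each of the finitely many sinks, fix an exponent $q$ as in the definition. Let $a$ be the slope of the corresponding affine map and $z$ its fixed point.

Suppose that $x_j$ lies in a sink and that $k:=\lfloor(n-j)/q\rfloor\ge1$. Since the segment is simple, $x_j\ne z$, and so
\[
  0<|x_{j+kq}-z|=|a|^k|x_j-z|\le|a|^k.
\]
The rational $x_{j+kq}-z$ has height $O(\Lambda)$, because $x_{j+kq}$ is fewer than $q$ steps from $x_n$. Therefore $k=O(\Lambda)$, and $n-j=O(\Lambda)$. Symmetrically, if $x_j$ lies in a source, then $j=O(\Lambda)$.

There is thus an integer $j_0=O(\Lambda)$ such that either $n\le2j_0$, and we are done, or the segment $x_{j_0},\dots,x_{n-j_0}$ meets no sink and no source. In the latter case, Lemma~\ref{lem:runs} shows that any $C_0$ consecutive letters of this shorter segment include a non-neutral one. By Lemma~\ref{lem:nonneutral} it is $(\kappa_0/C_0)$-drifting. Its endpoints have height $O(\Lambda)$, so its length is $O(\Lambda)$ by Proposition~\ref{prop:drift}.
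\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $t$ is reached, then the segment from $x_0$ to the first visit of $t$ is simple. So it is enough to compute the first $C(1+h(x_0)+h(t))$ iterates of $x_0$, each of which has $O(1+h(x_0)+h(t))$ bits.
\end{proof}

\subsection{Sparse Recurrences}\label{subsec:sparse}

We turn to the proof of Proposition~\ref{prop:drift}. The sum in~\eqref{eq:unfold} has one term for every step. The next lemma removes most of them by a change of variables.

\begin{lemma}\label{lem:sparse}
Let $m>2/\kappa$ be an integer, and let $x_0,\dots,x_n$ be a $\kappa$-drifting segment with $n\ge2m$. There are an integer $n'\in[n-2m,n]$ and rationals $z_0,\dots,z_{n'}$ of height $O(m)$ such that $y_i:=x_i-z_i$ satisfies
\[
  y_{i+1}=a_{w_i}y_i+\beta_i\qquad(0\le i<n'),
\]
where the $\beta_i$ have height $O(m)$, take at most $4\ell+2$ distinct values, and are non-zero for only $O(n/m)$ indices $i$.
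\end{lemma}
\begin{proof}
Let $p(k)$ be the number of factors of $w$ of length $k$. By Lemma~\ref{lem:complexity}, $p(2m)\le4\ell m$. So there is $k\in[m,2m)$ with $p(k+1)-p(k)\le4\ell$. Put $n'=n-k$.

Consider the Rauzy graph of order $k$. Its vertices are the $p(k)$ factors $V_i=w_i\cdots w_{i+k-1}$. Its edges are the $p(k+1)$ factors $E_i=w_i\cdots w_{i+k}$, where $E_i$ leads from $V_i$ to $V_{i+1}$ and is labelled by the affine map $f_{w_i}$. The graph is connected, since the walk $V_0,\dots,V_{n'}$ covers it. Call a simple directed cycle \emph{short} if its length is at most $k/2$.

We claim that distinct short cycles have no common vertex. A closed walk of length $q\le k$ from a vertex $V$ appends $q$ letters to $V$ and ends with the word $V$ again. So $V$ has period $q$, and the walk continues $V$ periodically. If $V$ lies on short cycles of lengths $q$ and $q'$, then $V$ has period $d=\gcd(q,q')$ by the theorem of Fine and Wilf~\cite{FW65}, because $q+q'\le k$. Both cycles then return to $V$ after the same $d$ edges. Being simple, they coincide.

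We now attach a rational $z(V)$ to each vertex. Take a short cycle of length $q$ through $V$. Its labels compose to $f_u$, where $u$ is the prefix of $V$ of length $q$. A power of $u$ of length at least $m/2$ is a prefix of $V$, and hence a factor of $w$. Since $\kappa m/2>1$, the slope of this power has positive height, and so $a_u\ne1$. Let $z(V)$ be the fixed point of $f_u$, which has height $O(m)$, and transport it around the cycle by the labels. Do this for every short cycle. If there is none, put $z=0$ at one vertex.

As long as some vertex has no value, choose an edge, in either direction, between a vertex with a value and one without. Transport the value along it, using the label or its inverse. There are at most $4\ell m$ vertices, so all the values have height $O(m)$.

The short cycles and the chosen edges together account for at least $p(k)-1$ edges. Call the other edges \emph{special}; there are at most $4\ell+1$ of them. Put $z_i=z(V_i)$. The recurrence holds with
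\[
  \beta_i=f_{w_i}(z(V_i))-z(V_{i+1}).
\]
This number depends only on the edge $E_i$, and it vanishes unless $E_i$ is special. Finally, if $E_i=E_j$ with $0<j-i\le k/2$, then this edge lies on a closed walk of length at most $k/2$, and therefore on a short cycle. So each special edge is used at most $2n/m+1$ times.
\end{proof}

\subsection{Sums of $S$-Units}\label{subsec:units}

A rational $x$ is an \textbf{$S$-integer} if $|x|_p\le1$ for all primes $p\notin S$, and an \textbf{$S$-unit} if $|x|_p=1$ for all such primes. Products of slopes are $S$-units. We use two classical theorems; see~\cite[Sections 7.2 and 7.4]{BG06} and~\cite{Eve84}.

\medskip\noindent\textbf{Subspace Theorem} (Schmidt, Schlickewei). \emph{Let $d\ge2$ and $\epsilon>0$. For each $v\in S$, let $L_{v,1},\dots,L_{v,d}$ be linearly independent linear forms in $d$ variables with rational coefficients. The non-zero vectors $y$ of $S$-integers with}
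\[
  \prod_{v\in S}\prod_{i=1}^d|L_{v,i}(y)|_v<\exp\Bigl(-\epsilon\sum_{i=1}^dh(y_i)\Bigr)
\]
\emph{lie in finitely many proper subspaces of $\rat^d$.}

\medskip\noindent\textbf{Unit Theorem} (Evertse, van der Poorten--Schlickewei). \emph{For non-zero rationals $c_1,\dots,c_d$, the equation $c_1T_1+\dots+c_dT_d=1$ has only finitely many solutions in $S$-units for which no non-empty subsum on the left vanishes.}

\medskip
The next proposition says that when a vanishing, or nearly vanishing, sum is cut in two, only the terms near the cut contribute to the height of a half. It is essential that the constant $c$ does not depend on the number of terms.

\begin{proposition}\label{prop:cut}
For every $r\ge1$ there is $c=c(r,S)\ge1$ with the following property. Let $N,\delta\ge1$, and let $H$ be sufficiently large in terms of $r,S,N,\delta$. Consider a sum
\[
  \Sigma=\sum_{j\in\mathcal I}\gamma_jT_j,\qquad|\mathcal I|\le N,
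\]
where the $\gamma_j$ are $S$-integers of height at most $H$ that take at most $r$ distinct values, and the $T_j$ are $S$-units of height at most $NH$. Let $\mathcal J\subseteq\mathcal I$, and assume that
\begin{enumerate}[(i)]
\item for some $v\in S$, we have $|\Sigma|_v\le e^{-cH}|T_j|_v$ for all $j\in\mathcal J$;
\item if $j\in\mathcal J$, $j'\in\mathcal I\setminus\mathcal J$ and $h(T_j/T_{j'})\le cH$, then $h(T_j)\le\delta H$.
\end{enumerate}
Then $h\bigl(\sum_{j\in\mathcal J}\gamma_jT_j\bigr)\le c\delta H$.
\end{proposition}

We will prove this with
\[
  \Delta:=r(r+|S|),\qquad c:=|S|(2\Delta+r+2).
\]
Suppose that it fails for some $N$ and $\delta$. Then there is a sequence of counterexamples, indexed by $\nu\in\nat$, with $H_\nu\to\infty$. Fix a non-principal ultrafilter on $\nat$. The phrase ``almost all $\nu$'' and all limits in $\nu$ refer to this ultrafilter. We may take $\mathcal I$, $\mathcal J$ and $v$ to be independent of $\nu$, with $\mathcal J\ne\emptyset$.

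Let $\fld$ be the set of sequences of rationals $x=(x_\nu)$ for which $h(x_\nu)/H_\nu$ is bounded, where two sequences are identified if they agree for almost all $\nu$. This is a field. It contains $\rat$, as the constant sequences, and it contains the $\gamma_j$ and $T_j$. For $x\in\fld$ and $\pi\in S$ put
\[
  \hh(x):=\lim_\nu\frac{h(x_\nu)}{H_\nu},\qquad
  \nrm x_\pi:=\lim_\nu\frac{\log|x_\nu|_\pi}{H_\nu},\qquad\nrm0_\pi:=-\infty.
\]
We have $\nrm{xy}_\pi=\nrm x_\pi+\nrm y_\pi$ and $\nrm{x+y}_\pi\le\max(\nrm x_\pi,\nrm y_\pi)$. Also $|\nrm x_\pi|\le\hh(x)$ for $x\ne0$, and $\hh$ vanishes on $\rat$.

Let $\mathcal O\subset\fld$ be the ring of rational multiples of sequences of $S$-integers. For $x\in\mathcal O$ we have $\hh(x)=\sum_{\pi\in S}\max(0,\nrm x_\pi)$. For a sequence $x$ of $S$-units we have $\sum_{\pi\in S}\nrm x_\pi=0$. In this language the Subspace Theorem reads as follows.

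\begin{lemma}\label{lem:subspace}
Let $V\subset\mathcal O$ be a $\rat$-vector space of finite dimension $d\ge1$. For each $\pi\in S$, let $y_{\pi,1},\dots,y_{\pi,d}$ be a basis of $V$. Then $\sum_{\pi\in S}\sum_{i=1}^d\nrm{y_{\pi,i}}_\pi\ge0$.
\end{lemma}
\begin{proof}
For $d=1$ this follows from the product formula. Otherwise choose a basis $y=(y_1,\dots,y_d)$ made of sequences of $S$-integers, and write $y_{\pi,i}=L_{\pi,i}(y)$. If the sum were negative, the inequality in the Subspace Theorem would hold for some fixed $\epsilon>0$ and almost all $\nu$. One proper subspace would then contain the $\nu$-th term of $y$ for almost all $\nu$. This contradicts the linear independence of $y_1,\dots,y_d$.
\end{proof}

Let $\Gamma\subset\fld^\times$ be the group generated by the $T_j$. A sequence with finitely many values is almost everywhere constant, so $\Gamma/(\Gamma\cap\rat^\times)$ is torsion-free. Choose $\xi_1,\dots,\xi_s\in\Gamma$ that map to a basis of this quotient. Each $T_j$ is then a rational multiple of a \textbf{monomial} $\xi^\alpha$, with $\alpha\in\intg^s$.

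The monomials are linearly independent over $\rat$. Indeed, a minimal linear relation among them has no vanishing proper subsum. By the Unit Theorem, the ratio of two distinct monomials in it would be constant, contrary to the choice of the $\xi_i$. Hence
\[
  R:=\rat[\xi_1^{\pm1},\dots,\xi_s^{\pm1}]\subset\mathcal O
\]
is a ring of Laurent polynomials, and in particular it has unique factorisation.

Let $B=(B_1,\dots,B_k)$ be a tuple of non-zero values of the $\gamma_j$, so that $|\nrm{B_u}_\pi|\le1$ and $\sum_{\pi\in S}\nrm{B_u}_\pi\le1$. For $P\in R^k$ write $P(B):=\sum_uP_uB_u$. The \textbf{terms} of $P$ are the pairs $(\alpha,u)$ such that $\xi^\alpha$ occurs in $P_u$. The \textbf{size} of such a term at $\pi$ is $\nrm{\xi^\alpha B_u}_\pi$. Let $\mathrm{sz}_\pi(P)$ be the largest size of a term of $P$.

\begin{lemma}\label{lem:box}
Let $P\in R^k$ be non-zero.
\begin{enumerate}
\item If $B_1,\dots,B_k$ are linearly independent over $R$, then $\nrm{P(B)}_\pi\ge\mathrm{sz}_\pi(P)-k$ for every $\pi\in S$.
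\item If $P$ generates the $R$-module of linear relations among $B_1,\dots,B_k$, then $\sum_{\pi\in S}\mathrm{sz}_\pi(P)\le k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W\subset R^k$ be the $\rat$-vector space of vectors all of whose exponents lie in the box $\{0,\dots,M\}^s$. Its standard basis is indexed by the pairs $(\alpha,u)$ with $\alpha$ in the box. Since $\sum_{\pi}\nrm{\xi^\alpha}_\pi=0$, the sizes of these pairs, summed over all pairs and all $\pi\in S$, add up to
\[
  \Theta:=(M+1)^s\sum_{u=1}^k\sum_{\pi\in S}\nrm{B_u}_\pi\le k(M+1)^s.
\]
Let $E$ be the set of $\alpha$ with $\xi^\alpha P\in W$. Then $|E|/(M+1)^s\to1$ as $M\to\infty$.

For each $\pi$, order all pairs by their size at $\pi$, breaking ties lexicographically. This order is invariant under multiplication by monomials. So the vectors $\xi^\alpha P$, $\alpha\in E$, have distinct leading terms, of sizes $\nrm{\xi^\alpha}_\pi+\mathrm{sz}_\pi(P)$. Replacing each of these leading terms by the vector $\xi^\alpha P$ turns the standard basis into another basis $\mathcal B_\pi$ of $W$, because the change is triangular.

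In case 1, evaluation at $B$ is injective on $W$. Apply Lemma~\ref{lem:subspace} to its image, using $\mathcal B_\pi$ at the given place $\pi$ and the standard basis at the other places. We obtain
\[
  \Theta+|E|\bigl(\nrm{P(B)}_\pi-\mathrm{sz}_\pi(P)\bigr)\ge0.
\]

In case 2, the kernel of evaluation on $W$ is spanned by the $\xi^\alpha P$ with $\alpha\in E$. To see this, let $QP\in W$ with $0\ne Q\in R$. In each variable, the highest exponent in $QP$ is the sum of those in $Q$ and $P$, and likewise for the lowest exponent. So every exponent of $Q$ belongs to $E$. For each $\pi$, the remaining members of $\mathcal B_\pi$ therefore evaluate to a basis of the image, and Lemma~\ref{lem:subspace} gives
\[
  \Theta-|E|\sum_{\pi\in S}\mathrm{sz}_\pi(P)\ge0.
\]
In both cases, divide by $|E|$ and let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cut}]
The $\gamma_j$ take at most $r$ values in $\fld$, and we may assume that they are not all zero. Let $B=(B_1,\dots,B_k)$ be a maximal family of these values that is linearly independent over $R$. The \emph{radius} of a polynomial, or of a vector of polynomials, is the largest value of $\hh$ on its monomials. The radius of a product is at most the sum of the radii.

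Let $B_{k+1}$ be any other non-zero value. The relations among $B_1,\dots,B_{k+1}$ form a module of rank one. By unique factorisation, it is generated by one vector $P$ with coprime entries, whose last entry is non-zero. If $\xi^\alpha$ and $\xi^{\alpha'}$ occur in $P$, then part 2 of Lemma~\ref{lem:box} gives
\[
  \hh(\xi^{\alpha-\alpha'})=\sum_{\pi\in S}\max\bigl(\nrm{\xi^\alpha}_\pi,\nrm{\xi^{\alpha'}}_\pi\bigr)\le\sum_{\pi\in S}\bigl(\mathrm{sz}_\pi(P)+1\bigr)\le r+|S|.
\]
After division by one of its monomials, $P$ therefore has radius at most $r+|S|$.

Let $Q\ne0$ be the product of the last entries of these relations, one for each non-zero value outside $B$. Then for every $j\in\mathcal I$ we can write
\[
  Q\gamma_j=P^{(j)}(B),\qquad P^{(j)}\in R^k,
\]
where $Q$ and all the $P^{(j)}$ have radius at most $\Delta$. Put
\[
  X:=\sum_{j\in\mathcal J}T_jP^{(j)},\qquad Y:=\sum_{j\in\mathcal I\setminus\mathcal J}T_jP^{(j)},\qquad\mu:=\min_{j\in\mathcal J}\nrm{T_j}_v.
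\]
We have $(X+Y)(B)=Q\Sigma$, and $\nrm{Q\Sigma}_v\le\Delta+\mu-c$ by assumption (i). By part 1 of Lemma~\ref{lem:box}, every term of $X+Y$ has size at most $\Delta+\mu-c+r$ at $v$. On the other hand, every term of $X$ has size at least $\mu-\Delta-1$ at $v$. Since $c>2\Delta+r+1$, no term of $X$ survives in $X+Y$. So every term of $X$ is also a term of $Y$.

Consequently, for each monomial $\xi^\alpha$ of $X$ there are $j\in\mathcal J$ and $j'\in\mathcal I\setminus\mathcal J$ with $\hh(\xi^\alpha/T_j)\le\Delta$ and $\hh(\xi^\alpha/T_{j'})\le\Delta$. Then $\hh(T_j/T_{j'})\le2\Delta<c$, and assumption (ii) yields $\hh(T_j)\le\delta$. Thus $X$ has radius at most $\delta+\Delta$.

It follows that $\hh(X(B))\le|S|(\delta+\Delta+1)$. Similarly $\hh(Q)\le|S|\Delta$. Therefore
\[
  \hh\Bigl(\sum_{j\in\mathcal J}\gamma_jT_j\Bigr)=\hh\Bigl(\frac{X(B)}Q\Bigr)\le|S|(\delta+2\Delta+1)<c\delta.
\]
This contradicts the choice of the counterexamples.
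\end{proof}

\subsection{Heights Along a Segment}\label{subsec:heights}

We can now show that if both ends of a drifting segment have small height, then so does every point in between. Part 2 of the lemma is a variant that will be needed in Section~\ref{sec:related}.

\begin{lemma}\label{lem:small}
For every $\kappa>0$ there is $L\ge1$ with the following property. Let $N\ge1$, and let $m$ be an integer that is sufficiently large in terms of $f,\kappa,N$. Let $x_0,\dots,x_n$ be a $\kappa$-drifting segment with $n\le Nm$ and $h(x_0)\le m$.
\begin{enumerate}
\item If $h(x_n)\le m$, then $h(x_i)\le Lm$ for all $i$.
\item Let $p\in S$ be a prime with $|a_k|_p\ge1$ for all $k$, and suppose that $|x_n|_p\le e^m$. Then $h(x_i)\le Lm$ for all $i$ such that $|A(i,n)|_p\ge e^{Lm}$.
\end{enumerate}
\end{lemma}
\begin{proof}
No implied constant in this proof depends on $N$ or $L$. Suppose first that $i\ge n-2m$. In part 1 we then have $h(x_i)=O(m)$. In part 2 we have $\log|A(i,n)|_p=O(m)$, so no such $i$ is concerned when $L$ is large. Hence we may assume that $i<n-2m$. Apply Lemma~\ref{lem:sparse}, and note that $i<n'$.

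For $0\le\tau\le n'$ put $T_\tau:=A(0,i)/A(0,\tau)$. Put $\gamma_0:=y_0$, and $\gamma_\tau:=\beta_{\tau-1}$ for $\tau\ge1$. Unfolding the recurrence gives
\[
  \sum_{\tau\le i}\gamma_\tau T_\tau=y_i,\qquad\qquad\sum_{\tau\le n'}\gamma_\tau T_\tau=y_{n'}T_{n'}.
\]
In part 1, the number $y_{n'}$ has height $O(m)$. There we subtract it from $\gamma_{n'}$, so that the second sum vanishes and the first is unchanged.

In both parts, the $\gamma_\tau$ take at most $r=4\ell+4$ values, all of height $O(m)$, and only $O(N)$ of them are non-zero. They have a common denominator $q$ with $\log q=O(m)$. Choose a constant $C_1\ge1$ such that $H:=C_1m$ bounds the heights of the integers $q\gamma_\tau$. The $T_\tau$ are $S$-units of height $O(Nm)$. We apply Proposition~\ref{prop:cut}, with a suitable multiple of $N$ in place of $N$, to
\[
  \Sigma=\sum_{\tau\in\mathcal I}q\gamma_\tau T_\tau,\qquad\mathcal I=\{\tau:\gamma_\tau\ne0\},\qquad\mathcal J=\{\tau\in\mathcal I:\tau\le i\}.
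\]

To check assumption (ii), let $\tau\le i<\tau'$, so that $T_\tau/T_{\tau'}=A(\tau,\tau')$. If this number has height at most $cH$, then $\tau'-\tau\le(cH+1)/\kappa$, because the segment is $\kappa$-drifting. So $T_\tau=A(\tau,i)$ has height $O(H)$, and (ii) holds with $\delta=O(1)$.

Assumption (i) is trivial in part 1, where $\Sigma=0$. In part 2, take $v=p$. For $\tau\in\mathcal J$ we have $|T_\tau|_p\ge1$. Since $n-n'\le2m$, we also have $|y_{n'}|_p\le e^{O(m)}$ and $|A(i,n')|_p\ge e^{Lm-O(m)}$. Hence
\[
  |\Sigma|_p=\frac{|qy_{n'}|_p}{|A(i,n')|_p}\le e^{O(m)-Lm}\le e^{-cH}
\]
when $L$ is large enough.

We conclude that $h(qy_i)\le c\delta H$. So $x_i=y_i+z_i$ has height $O(m)$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:drift}]
Take $L$ from Lemma~\ref{lem:small}, and then $N$ from Lemma~\ref{lem:repeat}. Let $m_0\ge1$ be the threshold for $m$ in Lemma~\ref{lem:small}, applied with $2N$ in place of $N$. Put $m=\lfloor n/N\rfloor$.

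Suppose that $m\ge\max(m_0,h(x_0),h(x_n))$. Then $Nm\le n\le2Nm$, and all points of the segment have height at most $Lm$ by Lemma~\ref{lem:small}. This contradicts Lemma~\ref{lem:repeat}. Therefore $n<N\bigl(1+\max(m_0,h(x_0),h(x_n))\bigr)$.
\end{proof}

The proofs of Theorems~\ref{th:main} and~\ref{th:height} are now complete.

\section{Related Decision Problems}\label{sec:related}

The \textbf{periodic orbit problem} asks whether the orbit of a given rational $x_0$ is finite. For injective maps with two intervals it was shown to be decidable in~\cite{GKO23}.

\begin{theorem}
For every injective non-resonant \pam, the periodic orbit problem is decidable in polynomial time.
\end{theorem}
\begin{proof}
By injectivity, the orbit is finite if and only if it returns to $x_0$. If $n$ is the first return time, then $x_0,\dots,x_{n-1}$ is simple and $h(x_{n-1})\le h(x_0)+O(1)$. So $n=O(1+h(x_0))$ by Theorem~\ref{th:height}.
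\end{proof}

In the rest of this section the map is part of the input, and we prove Theorem~\ref{th:uniform}. The procedures search for a certificate that $t$ is not reached, using the $p$-adic escape idea of~\cite{KP16}. The results of Section~\ref{sec:main} serve only to show that the search ends, so their ineffectivity does no harm. We write $x_i=f^i(x_0)$ throughout.

\subsection{Generic Slopes}

Let $\mathcal P$ be the set of primes that divide the denominator of some slope and the numerator of none. Then $|a_k|_p\ge1$ for all $k$ and all $p\in\mathcal P$. Condition (a) says that for each slope other than $\pm1$ one of these inequalities is strict.

\begin{proof}[Proof of Theorem~\ref{th:uniform}(a)]
Compute $x_0,x_1,\dots$ in turn. Answer \emph{yes} on meeting $t$. Answer \emph{no} if a point is repeated, or if
\[
  |x_i|_p>\max(|t|_p,|b_1|_p,\dots,|b_\ell|_p)\qquad\text{for some }p\in\mathcal P.
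\]
In the last case $|x_{i+1}|_p=|a_{w_i}|_p|x_i|_p\ge|x_i|_p$, so the inequality persists and the answer is correct.

Suppose that the procedure runs forever. Then the $x_i$ are distinct, and $|x_i|_p$ is bounded for every $p\in\mathcal P$. Let $D$ be a common denominator of the $b_k$. During a run of slopes $\pm1$ that starts at $x_i$, the orbit stays in $(\pm x_i+D^{-1}\intg)\cap U$, a set with at most $2D$ elements. So any $2D$ consecutive steps use a slope other than $\pm1$. With $\kappa=(\log2)/(2D)$ we obtain
\[
  h(A(i,j))\ge\sum_{p\in\mathcal P}\log|A(i,j)|_p\ge\kappa(j-i)-1\qquad\text{for all }i\le j.
\]
In particular $\mathcal P$ is non-empty, and all segments of the orbit are $\kappa$-drifting.

Take $L$ from Lemma~\ref{lem:small} and $N$ from Lemma~\ref{lem:repeat}. Choose an integer $N'$ with $\kappa(N'-N)\ge|\mathcal P|L+1$. Let $m$ be large, and put $n=N'm$. By the last display, some $p\in\mathcal P$ satisfies $|A(Nm,n)|_p\ge e^{Lm}$. Then $|A(i,n)|_p\ge e^{Lm}$ for all $i\le Nm$. Part 2 of Lemma~\ref{lem:small} gives $h(x_i)\le Lm$ for all these $i$, in contradiction with Lemma~\ref{lem:repeat}.
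\end{proof}

To see that condition (a) has density one, let $a_k=\pm P_k/Q_k$, with all $P_k,Q_k$ drawn independently and uniformly from $\{1,\dots,X\}$. Fix an integer $y\ge1$. The probability that some $Q_k$ has no prime factor above $y$ tends to $0$ as $X\to\infty$. The probability that some prime above $y$ divides both a $Q_k$ and a $P_j$ is at most $\ell^2\sum_{p>y}p^{-2}\le\ell^2/y$. Outside these two events (a) holds, and $y$ was arbitrary.

\subsection{Circle Maps}

Let $f$ be a circle map. For some $j\in\{1,\dots,\ell\}$ its images are ordered as
\[
  f(I_{j+1})<\dots<f(I_\ell)<f(I_1)<\dots<f(I_j).
\]
Put $F=f$ on $I_1\cup\dots\cup I_j$ and $F=f+1$ on the rest of $U$, and extend $F$ to $\rel$ by $F(x+1)=F(x)+1$. Then $F$ is strictly increasing. It has a \textbf{rotation number} $\rho$, which satisfies
\begin{equation}\label{eq:rotation}
  |F^n(x)-x-n\rho|\le1\qquad\text{for all }x\in\rel,\ n\in\nat.
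\end{equation}
This classical fact does not require continuity~\cite{RT86}: the supremum of $F^n(x)-x$ over $x$ is subadditive in $n$, the infimum is superadditive, and they differ by at most $1$. We will not need to know whether $\rho$ is rational.

\begin{proof}[Proof of Theorem~\ref{th:uniform}(b)]
Enumerate the pairs of integers $i\ge0$, $q\ge1$. For each pair, answer \emph{yes} if $t$ is one of $x_0,\dots,x_i$, and otherwise apply two tests.

The first test detects a periodic itinerary. Let $u=w_i\cdots w_{i+q-1}$, and let $J$ be the interval of points whose itinerary begins with $u$. The sequence $f_u^n(x_i)$ is monotone. It stays in $J$ forever if and only if either $f_u(x_i)=x_i$, or $a_u<1$ and the fixed point of $f_u$ lies in the closure of $J$. When this happens, it remains to check whether $t=f_{u'}(f_u^n(x_i))$ for some $n$ and some prefix $u'$ of $u$. This is trivial if $x_i$ is fixed by $f_u$. Otherwise it amounts to finitely many equations of the form $a_u^n=d$ with $d$ rational, which we can solve.

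The second test detects $p$-adic escape. Compute the set of all itineraries $u$ of length $q$. The test succeeds if, for some prime $p\in S$,
\[
  |a_u|_p>1\ \text{ and }\ |x_i|_p>|b_u|_p\ \text{ for all these }u,\qquad\text{and}\qquad|x_i|_p>\max_{0\le k<q}|f^k(t)|_p.
\]
In that case $|x_{i+nq}|_p$ increases with $n$. So no $x_{i+nq}$ is equal to any $f^k(t)$ with $k<q$. Hence $t$ is not visited after time $i$, and we answer \emph{no}.

We show that the procedure halts. Suppose first that $\rho$ is rational, with denominator $q$. The map $F^q-q\rho$ is increasing, and its orbits are bounded by~\eqref{eq:rotation}. A bounded monotone sequence eventually stays in one integer translate of one $I_k$. Applying this to the orbits of $x_0,\dots,x_{q-1}$ shows that the itinerary is eventually periodic. So the first test succeeds for some pair.

Now let $\rho$ be irrational, and define
\[
  \varphi(x):=\limsup_{n\to\infty}\bigl(F^n(x)-n\rho\bigr).
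\]
This function is finite and non-decreasing, with $\varphi(x+1)=\varphi(x)+1$ and $\varphi(F(x))=\varphi(x)+\rho$. In particular the $x_i$ are distinct. Put $\theta_k=\varphi(e_k)-\varphi(e_{k-1})$, so that $\sum_k\theta_k=1$. If $x\in U$ and $\varphi(x)$ lies modulo $1$ strictly between $\varphi(e_{k-1})$ and $\varphi(e_k)$, then $x\in I_k$. An irrational rotation is equidistributed, uniformly in the starting point. Hence every itinerary $u$ of length $q$ contains the letter $k$ exactly $\theta_kq+o(q)$ times, uniformly in $u$. For each prime $p\in S$ it follows that
\begin{equation}\label{eq:exponent}
  \log|a_u|_p=\chi_pq+o(q),\qquad\text{where }\chi_p:=\sum_k\theta_k\log|a_k|_p.
\end{equation}

If $|x_n|_p$ is unbounded for some $p$ with $\chi_p>0$, then the second test succeeds for suitable $q$ and $i$. Suppose that there is no such $p$. For the primes $p\in S$ with $\chi_p\le0$, equations~\eqref{eq:unfold} and~\eqref{eq:exponent} give $|x_n|_p\le e^{o(n)}$. The primes outside $S$ make a bounded contribution to the height, and $0\le x_n<1$. Therefore
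\[
  h(x_n)=o(n).
\]
For non-resonant $f$, this contradicts Theorem~\ref{th:height}.

It remains to consider a resonant map with two intervals. As $\rho\ne0$, we have $j=1$. So $F^n(x_0)-x_n$ counts the visits to $I_2$, and $\theta_2=\rho$ is irrational. Some slope differs from $1$, so $\chi_p\ne0$ for some prime $p$. By~\eqref{eq:exponent}, all segments are $\kappa$-drifting for a suitable $\kappa>0$. Now $h(x_n)=o(n)$ contradicts Proposition~\ref{prop:drift}.
\end{proof}

\section{Orbits of Resonant \pam}\label{sec:resonant}

With resonant slopes, an orbit may take exponentially long to reach its target. The following circle homeomorphism, together with its self-similarity, was found by Belk, Hyde, and Moore~\cite{BHM22}, who showed that its rotation number is $\sqrt2-1$.

\begin{example}
Let
\[
  f(x)=
  \begin{cases}
    \frac32x+\frac38 & \text{ if }0\le x<\frac14,\\[2pt]
    \frac23x+\frac7{12} & \text{ if }\frac14\le x<\frac58,\\[2pt]
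    x-\frac58 & \text{ if }\frac58\le x<1.
  \end{cases}
\]
This map is resonant, with $\lambda=3/2$. For $x\in[0,\frac16)$ one finds $f^3(x)=x+\frac5{24}$. Continuing the computation, the first return of $x$ to $[0,\frac16)$ is
\[
  \begin{cases}
    f^5(x)=\frac32x+\frac1{16} & \text{ if }0\le x<\frac1{24},\\[2pt]
    f^5(x)=\frac23x+\frac7{72} & \text{ if }\frac1{24}\le x<\frac5{48},\\[2pt]
    f^7(x)=x-\frac5{48} & \text{ if }\frac5{48}\le x<\frac16,
  \end{cases}
\]
which equals $f(6x)/6$ in all three cases. By induction, the first-return map to $[0,6^{-k})$ is $6^{-k}f(6^kx)$, and every return takes at least $5^k$ steps. So the orbit of $0$ reaches $\frac38\cdot6^{-k}$, a number of height $O(k)$, but only after at least $5^k$ steps. The conclusion of Theorem~\ref{th:height} fails for this map. \qed
\end{example}

Our results have two further limits. We have not been able to compute the constant of Theorem~\ref{th:height} in general, and so we do not have one procedure for all injective non-resonant maps. Our method also depends on the linear bound of Lemma~\ref{lem:complexity}. It says nothing about non-injective maps with exponentially many itineraries, even when they have only two intervals.

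\end{document}
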